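\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{im}}\nolimits}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
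\newcommand{\fn}{\mathfrak n}

\title{The prescribed Ricci curvature problem on homogeneous spaces: a short proof of the Gould--Pulemotov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be an invariant Riemannian metric on a compact homogeneous space~$G/H$. Gould and Pulemotov found inequalities for $T$ which ensure that the equation $\Ric g=cT$ has an invariant solution $g$ with~$c>0$. We give a short, self-contained proof of their theorem and remove its hypothesis on the isotropy representation. The main observation is that the scalar curvature does not decrease when a positive multiple of the identity is added to the inverse of the metric. The same observation yields the more recent existence criterion of Pulemotov and Ziller.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}

Let $M$ be a closed manifold carrying a positive-definite symmetric (0,2)-tensor field~$T$. In the form suggested by R.~Hamilton~\cite{RH84} and D.~DeTurck~\cite{DDT85}, the prescribed Ricci curvature problem asks for a Riemannian metric $g$ and a number $c>0$ with
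\begin{align}\label{eq_PRC}
\Ric g=cT.
\end{align}
Accounts of its history appear in~\cite[Chapter~5]{AB87} and~\cite{BP19}.

We are concerned with the case $M=G/H$, where $G$ is a compact connected Lie group and $H$ is a closed connected subgroup. Write $\mathcal M$ for the set of $G$-invariant metrics on~$M$, and let $T\in\mathcal M$. A.~Pulemotov~\cite{AP16} showed that the invariant solutions of~\eqref{eq_PRC} are, up to scaling, the critical points of the scalar curvature $S$ on
\begin{align*}
\mathcal M_T=\{g\in\mathcal M\,|\,\tr_gT=1\}.
\end{align*}
He also proved that $S$ attains its supremum on this set when $H$ is a maximal connected subgroup of~$G$. For other $H$, solutions need not exist. The main theorem of M.~Gould and A.~Pulemotov~\cite[Theorem~2.9]{GP17}, reproduced below as Theorem~\ref{thm_GP}, guarantees a global maximum if $M$ satisfies a structural hypothesis and $T$ satisfies one explicit inequality for each ``simple chain'' of subalgebras.

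The difficulty is that $\mathcal M_T$ is not compact and $S$ is not proper on it. In~\cite{GP17}, this is handled by estimating the eigenvalues of a metric one after another and by an induction over subalgebras, with an estimate from~\cite{AP16} as the basis. The paper~\cite{AP19} builds on the same estimates. The closest work to ours is that of Pulemotov and W.~Ziller~\cite{PZ21}; see also~\cite{PZ24}. They pass to inverse metrics, which makes $\mathcal M_T$ precompact, and obtain a criterion valid without any structural hypothesis. Their proof fixes a decomposition of the isotropy representation, estimates $S$ near each boundary stratum of the simplex of diagonal metrics, and then extends these estimates to varying decompositions.

The present paper replaces all of this asymptotic analysis with one monotonicity statement, Lemma~\ref{lem_mono}. If $Y$ is the inverse of an invariant metric, then $S(Y+t\,\Id)$ is non-decreasing in~$t$, by Schur's inequality for three positive numbers. Hence the formula
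\begin{align*}
\hat S(Y)=\inf_{t>0}S(Y+t\,\Id)
\end{align*}
extends $S$ to degenerate~$Y$. Being an infimum of continuous functions, $\hat S$ is upper semicontinuous, so it has a maximum on the compact closure of~$\mathcal M_T$. It only remains to check that the maximiser is non-degenerate, which is a computation with a single operator in a single basis. The proof uses no induction and no decomposition into irreducible summands. From the literature, it needs only the textbook formulas for the scalar curvature of a homogeneous metric and for the first variation of scalar curvature.

Several ingredients are borrowed. The compactification by inverse metrics comes from~\cite{PZ21}. The finite values of $\hat S$ turn out to be those of the functional denoted by the same symbol in~\cite{GP17}, and the two computations in Subsection~\ref{subsec_est} are streamlined versions of computations in~\cite[Proof of Lemma~2.30]{GP17}. The role of subalgebras in the asymptotics of $S$ goes back to M.~Wang and W.~Ziller~\cite{WZ86}. The path $Y+t\,\Id$ is the Cheeger deformation of the metric by the action of~$G$; see~\cite{JC73,WZ09}. A related comparison between the scalar curvatures of invariant and normal metrics appears in~\cite{SD20}. We know of no reference for Lemma~\ref{lem_mono}, although it is elementary enough to have been noticed before. Our contribution is its use to obtain compactness.

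Section~\ref{sec_main} contains the statement and the proof of the Gould--Pulemotov theorem, together with a stronger version, Theorem~\ref{thm_main}. In Section~\ref{sec_PZ}, which is not needed for that proof, we derive the criterion of~\cite{PZ21} by the same method.

\section{Invariant metrics with prescribed Ricci curvature}\label{sec_main}

Let $G$, $H$, $M$ and $T$ be as above, with $n=\dim M\ge3$. Denote the Lie algebras of $G$ and $H$ by $\fg$ and~$\fh$, and the Killing form of $\fg$ by~$B$. Fix an $\Ad(G)$-invariant scalar product $Q$ on~$\fg$. The symbols $\oplus$ and $\ominus$ refer to $Q$-orthogonal sums and complements. Invariant tensor fields on $M$ are regarded as $\Ad(H)$-invariant tensors on $\fm=\fg\ominus\fh$. Since $H$ is connected, every subalgebra of $\fg$ containing $\fh$ is $\Ad(H)$-invariant. We call a subalgebra $\fk$ \emph{intermediate} if $\fh\subsetneq\fk\subsetneq\fg$.

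\subsection{Preliminaries}

We begin with the variational principle of~\cite[Lemma~2.1]{AP16}, in the form we need.

\begin{lemma}\label{lem_var}
If the restriction of $S$ to $\mathcal M_T$ has a maximum at~$g$, then $\Ric g=S(g)T$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.174]{AB87}, the first variation of scalar curvature in the direction of a symmetric tensor field $h$ is $\Delta\tr_gh+\delta\delta h-\langle\Ric g,h\rangle_g$. For invariant~$h$, the first two terms are constant and integrate to zero, so they vanish. The variation of $\tr_gT$ is $-\langle T,h\rangle_g$. The Lagrange multiplier rule provides $c\in\mathbb R$ with $\langle\Ric g-cT,h\rangle_g=0$ for all invariant~$h$. Taking $h=\Ric g-cT$, we get $\Ric g=cT$. The trace of this equality gives $c=S(g)$.
\end{proof}

We follow the notation of~\cite{GP17}. Let $\mathfrak u\subset\fm$ be a nonzero $\Ad(H)$-invariant subspace and $R$ a symmetric bilinear form on~$\fm$. Then $\tr_QR|_{\mathfrak u}$ and $\lambda_-(R|_{\mathfrak u})$ are the trace and the least eigenvalue of $R|_{\mathfrak u}$ relative to~$Q$, and $\omega(\mathfrak u)$ is the least dimension of a nonzero $\Ad(H)$-invariant subspace of~$\mathfrak u$. For subspaces $\mathfrak u,\mathfrak v,\mathfrak w\subset\fm$ with $Q$-orthonormal bases $(U_a)$, $(V_b)$ and~$(W_c)$, put
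\begin{align*}
\langle\mathfrak u\mathfrak v\mathfrak w\rangle=\sum_{a,b,c}Q([U_a,V_b],W_c)^2.
\end{align*}

\subsection{The sufficient conditions}

The theorem of Gould and Pulemotov is stated under the following assumption on~$M$.

\begin{hypothesis}\label{hyp}
For each intermediate subalgebra~$\mathfrak s$:
\begin{enumerate}
\item
No nonzero $\Ad(H)$-submodule of $\mathfrak s\ominus\fh$ is equivalent to a submodule of $\fg\ominus\mathfrak s$.
\item
No $\Ad(H)$-invariant line in $\fg\ominus\mathfrak s$ commutes with~$\mathfrak s$.
\end{enumerate}
\end{hypothesis}

To a chain of subalgebras
\begin{align}\label{chain}
\fg\supset\fk\supsetneq\fk'\supset\fh
\end{align}
we attach the spaces
\begin{align*}
\fj=\fg\ominus\fk,\qquad\fj'=\fg\ominus\fk',\qquad\fl=\fk\ominus\fk',\qquad\fn=\fk'\ominus\fh.
\end{align*}

\begin{definition}
The chain~\eqref{chain} is \emph{simple} if $\fk'\ne\fh$ and no subalgebra lies strictly between $\fk'$ and~$\fk$.
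\end{definition}

For a simple chain, set
\begin{align*}
\eta(\fk,\fk')=\frac{2\tr_QB|_{\fn}+2\langle\fn\fj'\fj'\rangle+\langle\fn\fn\fn\rangle}{\omega(\fn)(2\tr_QB|_{\fl}+\langle\fl\fl\fl\rangle+2\langle\fl\fj\fj\rangle)}.
\end{align*}
We will see in Subsection~\ref{subsec_end} that Hypothesis~\ref{hyp} prevents the denominator from vanishing.

\begin{theorem}[Gould--Pulemotov]\label{thm_GP}
Let $M$ satisfy Hypothesis~\ref{hyp}, and let $T\in\mathcal M$ satisfy
\begin{align}\label{ineq_GP}
\frac{\lambda_-(T|_{\fn})}{\tr_QT|_{\fl}}>\eta(\fk,\fk')
\end{align}
for all simple chains~\eqref{chain}. Then $S$ attains its supremum over $\mathcal M_T$ at some $g\in\mathcal M_T$, and $\Ric g=cT$ with~$c>0$.
\end{theorem}

Our argument gives more. For any chain~\eqref{chain}, define
\begin{align*}
\rho(\fk,\fk')=-\frac12\tr_QB|_{\fl}-\frac12\langle\fl\fj\fj\rangle-\frac14\langle\fl\fl\fl\rangle.
\end{align*}
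With this notation,
\begin{align}\label{eta_rho}
\eta(\fk,\fk')=\frac{\rho(\fk',\fh)}{\omega(\fn)\rho(\fk,\fk')}.
\end{align}
The next theorem does not assume Hypothesis~\ref{hyp}, and it requires only one inequality for each~$\fk'$.

\begin{theorem}\label{thm_main}
Let $T\in\mathcal M$. Suppose every intermediate subalgebra $\fk'$ belongs to a chain~\eqref{chain}, not necessarily simple, such that
\begin{align}\label{ineq_main}
\omega(\fn)\lambda_-(T|_{\fn})\,\rho(\fk,\fk')>\rho(\fk',\fh)\tr_QT|_{\fl}.
\end{align}
Then the conclusion of Theorem~\ref{thm_GP} holds.
\end{theorem}

Both theorems are proved in Subsections~\ref{subsec_back}--\ref{subsec_end}.

\subsection{Some background on the structure constants}\label{subsec_back}

Given a $Q$-orthonormal basis $(e_i)_{i=1}^n$ of~$\fm$, put
\begin{align*}
[ijk]=Q([e_i,e_j],e_k)^2,\qquad b_i=-B(e_i,e_i)=\|\ad e_i\|^2,
\end{align*}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. The numbers $[ijk]$ are non-negative and symmetric in $i,j,k$. We abbreviate $e_i\in\mathfrak u$ to $i\in\mathfrak u$.

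Let $\fk\supset\fh$ be a subalgebra. Suppose the basis is \emph{adapted} to~$\fk$, meaning that each $e_i$ lies in $\fk$ or in~$\fg\ominus\fk$. Then
\begin{align}\label{vanish}
[ijk]=0,\qquad i,j\in\fk,~k\notin\fk.
\end{align}
For $i\in\fk$, the skew-symmetric operator $\ad e_i$ preserves $\fk$ and $\fg\ominus\fk$. Consequently,
\begin{align}\label{bk}
b_i^{\fk}:=b_i-\sum_{j,k\notin\fk}[ijk]=\|\ad e_i|_{\fk}\|^2\ge\sum_{j,k\in\fk}[ijk],\qquad i\in\fk.
\end{align}
In a basis adapted to both $\fk$ and~$\fk'$, the definition of $\rho$ reads
\begin{align}\label{rho_sum}
\rho(\fk,\fk')=\sum_{i\in\fl}\bigg(\frac12b_i^{\fk}-\frac14\sum_{j,k\in\fl}[ijk]\bigg).
\end{align}
By~\eqref{bk}, the $i$th summand lies between $\frac14\|\ad e_i|_{\fk}\|^2$ and $\frac12\|\ad e_i|_{\fk}\|^2$. This proves the following.

\begin{lemma}\label{lem_rho}
Every summand in~\eqref{rho_sum} is non-negative. Thus, $\rho(\fk,\fk')\ge0$, with equality if and only if $[\fl,\fk]=\{0\}$.
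\end{lemma}

\subsection{The scalar curvature and its extension}

Let $\mathcal P$ be the cone of $Q$-self-adjoint positive-semidefinite operators on $\fm$ that commute with~$\Ad(H)$. We identify each invertible $Y\in\mathcal P$ with the metric $g=Q(Y^{-1}\cdot,\cdot)\in\mathcal M$. Whenever we work with an operator $Y\in\mathcal P$, we choose the basis $(e_i)$ so that $Ye_i=y_ie_i$.

According to~\cite[Corollary~7.39]{AB87}, if $(X_i)$ is a $g$-orthonormal basis of~$\fm$, then
\begin{align*}
S(g)=-\frac12\sum_iB(X_i,X_i)-\frac14\sum_{i,j}\big|[X_i,X_j]_{\fm}\big|_g^2,
\end{align*}
where the subscript $\fm$ denotes the $\fm$-component. Taking $X_i=\sqrt{y_i}\,e_i$, we obtain
\begin{align}\label{scal}
S(Y)=\frac12\sum_ib_iy_i-\frac14\sum_{i,j,k}[ijk]\frac{y_iy_j}{y_k}.
\end{align}
In particular, $S(\Id)=\rho(\fg,\fh)$. The trace $\tr_gT$ equals
\begin{align*}
\tau(Y)=\sum_iT(Ye_i,e_i).
\end{align*}
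This is a linear function of~$Y$, defined on all of~$\mathcal P$, and $\tau(Y)\ge\lambda_-(T)\tr Y$. Therefore, the set
\begin{align*}
\mathcal P_T=\{Y\in\mathcal P\,|\,\tau(Y)=1\}
\end{align*}
is compact. Its invertible elements form~$\mathcal M_T$.

The whole proof rests on the next lemma.

\begin{lemma}\label{lem_mono}
For every $Y\in\mathcal P$, the function $t\mapsto S(Y+t\,\Id)$ is non-decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $u_i=y_i+t>0$. Then
\begin{align*}
\frac d{dt}\frac{u_iu_j}{u_k}=1-\frac{(u_i-u_k)(u_j-u_k)}{u_k^2}.
\end{align*}
Formula~\eqref{scal} and the symmetry of $[ijk]$ yield
\begin{align*}
\frac d{dt}S(Y+t\,\Id)=\rho(\fg,\fh)+\frac1{12}\sum_{i,j,k}[ijk]F(u_i,u_j,u_k),
\end{align*}
where
\begin{align*}
F(u,v,w)=\frac{(v-u)(w-u)}{u^2}+\frac{(u-v)(w-v)}{v^2}+\frac{(u-w)(v-w)}{w^2}.
\end{align*}
We know that $\rho(\fg,\fh)\ge0$, and $F\ge0$ is Schur's inequality. To verify the latter, assume by symmetry that $0<u\le v\le w$. The third term of $F$ is then non-negative, and so is the sum of the first two, which equals $(v-u)\big(\frac{w-u}{u^2}-\frac{w-v}{v^2}\big)$.
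\end{proof}

Lemma~\ref{lem_mono} allows us to define $\hat S:\mathcal P\to[-\infty,\infty)$ by
\begin{align*}
\hat S(Y)=\inf_{t>0}S(Y+t\,\Id)=\lim_{t\downarrow0}S(Y+t\,\Id).
\end{align*}
The first expression is an infimum of continuous functions of~$Y$, so $\hat S$ is \emph{upper semicontinuous}. The second shows that $\hat S=S$ on invertible operators and that $\hat S(aY)=a\hat S(Y)$ for $a>0$. It also makes $\hat S$ easy to evaluate.

\begin{lemma}\label{lem_value}
Let $Y\in\mathcal P$ and $\fk=\fh\oplus\im Y$. If $\fk$ is not a subalgebra, then $\hat S(Y)=-\infty$. If it is, then
\begin{align}\label{hat}
\hat S(Y)=\frac12\sum_{i\in\fk}b_i^{\fk}y_i-\frac14\sum_{i,j,k\in\fk}[ijk]\frac{y_iy_j}{y_k}.
\end{align}
\end{lemma}

\begin{proof}
Note that $i\in\fk$ precisely when $y_i>0$. Apply~\eqref{scal} to $Y+t\,\Id$ and let $t\downarrow0$. The fraction $(y_i+t)(y_j+t)/(y_k+t)$ tends to $y_iy_j/y_k$ if $k\in\fk$. If $k\notin\fk$, it equals
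\begin{align*}
\frac{y_iy_j}t+y_i+y_j+t.
\end{align*}
Hence $\hat S(Y)=-\infty$ unless~\eqref{vanish} holds. Since $\im Y$ is $\Ad(H)$-invariant, \eqref{vanish} holds exactly when $\fk$ is a subalgebra. In that case, the triples with $k\notin\fk$ contribute
\begin{align*}
-\frac14\sum_{k\notin\fk}\sum_{i,j}[ijk](y_i+y_j)=-\frac12\sum_{i\in\fk}\sum_{j,k\notin\fk}[ijk]y_i
\end{align*}
to the limit. This turns $b_i$ into $b_i^{\fk}$ and gives~\eqref{hat}.
\end{proof}

\subsection{The value and the slope at a degenerate operator}\label{subsec_est}

In this subsection, we fix a chain~\eqref{chain} and an operator $Y\in\mathcal P_T$ with $\im Y=\fn$. Because $\ker Y=\fl\oplus\fj$, we can take the eigenbasis $(e_i)$ adapted to both $\fk'$ and~$\fk$. Let $\pi_{\fl}\in\mathcal P$ be the $Q$-orthogonal projection onto~$\fl$.

\begin{lemma}\label{lem_est}
One has
\begin{align}\label{value}
\hat S(Y)\le\frac{\rho(\fk',\fh)}{\omega(\fn)\lambda_-(T|_{\fn})}
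\end{align}
and, for all $s>0$,
\begin{align}\label{slope}
\hat S(Y+s\pi_{\fl})=\hat S(Y)+s\rho(\fk,\fk')-\frac{s^2}4\sum_{i\in\fn}\sum_{j,k\in\fl}\frac{[ijk]}{y_i}.
\end{align}
\end{lemma}

\begin{proof}
Let $y$ be the largest eigenvalue of~$Y$. Symmetrise~\eqref{hat} in $j$ and~$k$, and use $y_j/y_k+y_k/y_j\ge2$. Together with Lemma~\ref{lem_rho}, this gives
\begin{align*}
\hat S(Y)\le\sum_{i\in\fn}y_i\bigg(\frac12b_i^{\fk'}-\frac14\sum_{j,k\in\fn}[ijk]\bigg)\le y\,\rho(\fk',\fh).
\end{align*}
The $y$-eigenspace of $Y$ is a nonzero $\Ad(H)$-invariant subspace of~$\fn$. Hence $1=\tau(Y)\ge y\,\omega(\fn)\lambda_-(T|_{\fn})$, and~\eqref{value} follows.

The operator $Y+s\pi_{\fl}$ has image $\fk\ominus\fh$, so~\eqref{hat} applies to it. By~\eqref{vanish} for~$\fk'$, triples with two indices in $\fn$ and one in $\fl$ contribute nothing. Thus,
\begin{align*}
\hat S(Y+s\pi_{\fl})&=\frac12\sum_{i\in\fn}b_i^{\fk}y_i-\frac14\sum_{i,j,k\in\fn}[ijk]\frac{y_iy_j}{y_k}
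-\frac14\sum_{i\in\fn}\sum_{j,k\in\fl}[ijk]\Big(2y_i+\frac{s^2}{y_i}\Big)
\\ &\hphantom{=}~+s\bigg(\frac12\sum_{i\in\fl}b_i^{\fk}-\frac14\sum_{i,j,k\in\fl}[ijk]\bigg).
\end{align*}
The last line is $s\rho(\fk,\fk')$. By~\eqref{vanish} for~$\fk$, we have $b_i^{\fk}-\sum_{j,k\in\fl}[ijk]=b_i^{\fk'}$ when $i\in\fn$. So the terms free of $s$ add up to~$\hat S(Y)$.
\end{proof}

\subsection{The conclusion of the proofs}\label{subsec_end}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The upper semicontinuous function $\hat S$ attains its maximum $\mu$ on the compact set $\mathcal P_T$ at some~$Y$. By homogeneity,
\begin{align}\label{max}
\hat S(Z)\le\mu\,\tau(Z),\qquad Z\in\mathcal P\setminus\{0\}.
\end{align}
Taking $Z=\Id$, we find $\mu\tr_QT\ge\rho(\fg,\fh)\ge0$.

Suppose $Y$ is not invertible. Since $Y\ne0$ and $\mu>-\infty$, Lemma~\ref{lem_value} shows that $\fk'=\fh\oplus\im Y$ is an intermediate subalgebra. Choose $\fk$ satisfying~\eqref{ineq_main}. By~\eqref{max},
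\begin{align*}
\hat S(Y+s\pi_{\fl})\le\hat S(Y)+s\mu\tr_QT|_{\fl},\qquad s>0.
\end{align*}
Compare this with~\eqref{slope} as $s\downarrow0$, and then apply~\eqref{value}. The result is
\begin{align*}
\rho(\fk,\fk')\le\mu\tr_QT|_{\fl}\le\frac{\rho(\fk',\fh)\tr_QT|_{\fl}}{\omega(\fn)\lambda_-(T|_{\fn})},
\end{align*}
contrary to~\eqref{ineq_main}. So $Y$ is invertible, and the corresponding metric $g$ maximises $S$ on~$\mathcal M_T$. Lemma~\ref{lem_var} gives $\Ric g=\mu T$.

It remains to exclude $\mu=0$. In that case, $\rho(\fg,\fh)=0$, so $\fm$ is central in $\fg$ by Lemma~\ref{lem_rho}, and all the numbers $\rho(\fk,\fk')$ vanish. Then $\fk'=\fh\oplus\mathbb Re_1$ is an intermediate subalgebra for which~\eqref{ineq_main} fails with every~$\fk$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_GP}]
Consider a simple chain. If $\rho(\fk,\fk')$ were~0, then $\fl$ would commute with $\fk$ by Lemma~\ref{lem_rho}. Every line in $\fl$ would be $\Ad(H)$-invariant and would commute with~$\fk'$, violating part~2 of Hypothesis~\ref{hyp}. Thus, $\rho(\fk,\fk')>0$. By~\eqref{eta_rho}, the number $\eta(\fk,\fk')$ is well-defined, and~\eqref{ineq_GP} is equivalent to~\eqref{ineq_main}. Every intermediate subalgebra $\fk'$ belongs to a simple chain: take $\fk\supsetneq\fk'$ of least dimension. Therefore, Theorem~\ref{thm_main} applies.
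\end{proof}

\begin{example}
Let $G=SU(2)$ and $H=\{e\}$. Part~1 of Hypothesis~\ref{hyp} fails here. The intermediate subalgebras $\fk'$ are the lines in~$\fg$, and Lemma~\ref{lem_rho} gives $\rho(\fk',\fh)=0<\rho(\fg,\fk')$. So Theorem~\ref{thm_main} solves~\eqref{eq_PRC} for every left-invariant metric~$T$, recovering an existence result of Hamilton~\cite{RH84}.
\end{example}

\section{The criterion of Pulemotov and Ziller}\label{sec_PZ}

We now show that Lemmas~\ref{lem_mono} and~\ref{lem_value} also replace the boundary estimates of~\cite{PZ21}. Let $\fk$ be an intermediate subalgebra, $K$ the corresponding connected subgroup, and $\fj=\fg\ominus\fk$. Set
\begin{align*}
\alpha_{\fk}=\sup\{\hat S(Y)\,|\,Y\in\mathcal P_T,~\im Y=\fk\ominus\fh\},\qquad\beta_{\fk}=\sup_ZS_{\fj}(Z).
\end{align*}
Here, $Z$ runs over the operators in $\mathcal P_T$ with image $\fj$ whose restrictions to $\fj$ commute with $\ad\fk$. In an eigenbasis with $Ze_i=z_ie_i$,
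\begin{align*}
S_{\fj}(Z)=\frac12\sum_{i\in\fj}b_iz_i-\frac14\sum_{i,j,k\in\fj}[ijk]\frac{z_iz_j}{z_k}.
\end{align*}
In view of~\eqref{bk}, \eqref{scal} and~\eqref{hat}, the quantities $\hat S(Y)$ and $S_{\fj}(Z)$ are the scalar curvatures of invariant metrics on $K/H$ and $G/K$, the latter understood locally if $K$ is not closed. Thus, $\alpha_{\fk}$ and $\beta_{\fk}$ are the invariants of~\cite{PZ21}, and the following is the main theorem of that paper for connected $G$ and~$H$.

\begin{proposition}[Pulemotov--Ziller]
Suppose intermediate subalgebras exist. Then $\alpha=\sup_{\fk}\alpha_{\fk}$ is attained by one of them. If $\fk$ has the least dimension among those attaining it and $\beta_{\fk}>\alpha$, then the conclusion of Theorem~\ref{thm_GP} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_value}, $\alpha$ is the supremum of $\hat S$ over the non-invertible elements of~$\mathcal P_T$. These form a compact set, so the supremum is attained. Moreover, $\alpha\ge0$, because the projection onto $\fk\ominus\fh$ has $\hat S=\rho(\fk,\fh)\ge0$ for any intermediate~$\fk$. The first assertion now follows from Lemma~\ref{lem_value}.

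Let $\fk$ be as in the second assertion. On the compact set $\{Y\in\mathcal P_T\,|\,\im Y\subset\fk\ominus\fh\}$, the function $\hat S$ attains the value $\alpha$ at some~$Y$. The minimality of $\dim\fk$ forces $\im Y=\fk\ominus\fh$. Choose $Z$ with $S_{\fj}(Z)>\alpha$ and a common eigenbasis for $Y$ and~$Z$. Since $\ad\fk$ preserves the eigenspaces of $Z$ in~$\fj$, we have $z_j=z_k$ whenever $i\in\fk$, $j,k\in\fj$ and $[ijk]\ne0$. Formulas~\eqref{vanish}, \eqref{scal} and~\eqref{hat} then yield
\begin{align*}
S(Y+sZ)=\alpha+sS_{\fj}(Z)-\frac{s^2}4\sum_{i\in\fk}\sum_{j,k\in\fj}[ijk]\frac{z_j^2}{y_i},\qquad s>0.
\end{align*}
For small~$s$, this exceeds $\alpha(1+s)=\alpha\,\tau(Y+sZ)$. Hence the maximum $\mu$ of $\hat S$ on $\mathcal P_T$ satisfies $\mu>\alpha\ge0$ and is attained at an invertible operator. Lemma~\ref{lem_var} completes the proof.
\end{proof}

\begin{thebibliography}{99}

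\bibitem{AB87}
A.L.~Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{BP19}
T.~Buttsworth, A.~Pulemotov, The prescribed Ricci curvature problem for homogeneous metrics, arXiv:1911.08214.

\bibitem{JC73}
J.~Cheeger, Some examples of manifolds of nonnegative curvature, \emph{J. Differential Geom.} 8 (1973) 623--628.

\bibitem{DDT85}
D.~DeTurck, Prescribing positive Ricci curvature on compact manifolds, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 43 (1985) 357--369.

\bibitem{GP17}
M.~Gould, A.~Pulemotov, The prescribed Ricci curvature problem on homogeneous spaces with intermediate subgroups, arXiv:1710.03024.

\bibitem{RH84}
R.S.~Hamilton, The Ricci curvature equation, in: \emph{Seminar on nonlinear partial differential equations}, Springer-Verlag, New York, 1984, 47--72.

\bibitem{AP16}
A.~Pulemotov, Metrics with prescribed Ricci curvature on homogeneous spaces, \emph{J. Geom. Phys.} 106 (2016) 275--283.

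\bibitem{AP19}
A.~Pulemotov, Maxima of curvature functionals and the prescribed Ricci curvature problem on homogeneous spaces, \emph{J. Geom. Anal.} 30 (2020) 987--1010.

\bibitem{PZ21}
A.~Pulemotov, W.~Ziller, On the variational properties of the prescribed Ricci curvature functional, arXiv:2110.14129.

\bibitem{PZ24}
A.~Pulemotov, W.~Ziller, Palais--Smale sequences for the prescribed Ricci curvature functional, \emph{Calc. Var. Partial Differential Equations} 63 (2024), article 163.

\bibitem{SD20}
Y.~Sun, X.~Dai, Gromov rigidity of bi-invariant metrics on Lie groups and homogeneous spaces, arXiv:2005.00161.

\bibitem{WZ86}
M.Y.~Wang, W.~Ziller, Existence and non-existence of homogeneous Einstein metrics, \emph{Invent. Math.} 84 (1986) 177--194.

\bibitem{WZ09}
W.~Ziller, On M.~Mueter's Ph.D. thesis on Cheeger deformations, arXiv:0909.0161.

\end{thebibliography}

\end{document}
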